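\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{noitemsep,label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{{\bar\tau}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\begin{center}
\Large\textbf{Optimal Bailouts under Singular Contagion: A Maximum Principle Through Blow-Ups and the Structure of Optimal Controls}
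\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the optimal control of a McKean--Vlasov SDE with singular interaction through hitting times, a model of government bailouts in which a positive fraction of the banks can fail at once. We prove a stochastic maximum principle that holds through these blow-ups, for every initial law and every strength of contagion. With common noise, the price that the planner attaches to a default is given explicitly by the martingale representation of the optimal cost. Without common noise, and for a linear injection cost, we prove that every optimal bailout is a bang-bang feedback, which had so far been observed only numerically. It is a threshold policy if cascades cannot occur. In contrast, just before a cascade the planner abandons the banks that it will engulf, and may support healthier ones instead.
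\end{abstract}

\section{Introduction}

The stochastic maximum principle is a basic tool for describing the solutions of McKean--Vlasov control problems \cite{CD}. Its usual proof differentiates the state with respect to the control and expresses the derivative of the cost through an adjoint equation. This paper concerns a problem for which the first step is not available. The capital of a representative bank is
\begin{equation}\label{eq:state}
X_t=\xi+\int_0^t\gamma_s\d s+\sigma W_t+\sigma_0W^0_t-\alpha L_t,\qquad L_t=\pr(\tau\le t\,|\,\F^0_\infty),
\end{equation}
where $\tau=\inf\{t\ge0: X_t\le0\}$ is its default time and $\F^0_\infty$ is the information common to all banks. A planner chooses the rate $\gamma$ of capital injection and weighs its cost against the loss $L$. Each default lowers the capital of the survivors at once, so $L$ can jump. Such a jump is called a blow-up or a cascade.

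Optimal controls for \eqref{eq:state} exist \cite{CRR,HJ1}, but their shape is known only from simulations of regularised models. Hambly and Jettkant \cite{HJ1} point out that the maximum principle does not apply to \eqref{eq:state}, and give this as their main reason for replacing absorption by killing at a finite intensity. Indeed, \eqref{eq:state} can have several solutions, and a small change of the control can move a cascade.

We prove a maximum principle for \eqref{eq:state} itself, without differentiating its solution. We keep the paths of $X$ fixed and vary the control by changing the law of $W$. This alters the conditional law of $\tau$, so the second equation in \eqref{eq:state} fails. The bank, however, only sees the combination $\sigma_0W^0-\alpha L$. We can therefore absorb the discrepancy by also changing the law of $W^0$. The discrepancy may jump, so it is not a Cameron--Martin shift, but by monotonicity it suffices to dominate it by one. The cost of doing so is the Lagrange multiplier of the problem. To turn this multiplier into an adjoint process, we show that every default, including one caused by a cascade, is announced by an adapted shift of finite energy.

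\subsection{Related Literature}

Without control, equations of the type \eqref{eq:state} were introduced in \cite{DIRT,HLS,NS} and, with common noise, in \cite{LS1}. They are probabilistic forms of the supercooled Stefan problem; see \cite{DNS,Mun} for regularity and uniqueness. Minimal solutions were constructed in \cite{CRS}, and their jumps were identified in \cite{CRS,LS2}.

The works closest to ours are \cite{CRR,HJ1,HJ2}. Cuchiero, Reisinger and Rigger \cite{CRR} treat \eqref{eq:state} with $\sigma_0=0$ and linear cost. They prove that optimal controls exist and that the finite problems converge, and they compute optimal feedbacks for a regularisation. The paper \cite{HJ1} obtains the problem with common noise as a limit of intensity-based models, whose computed optimal controls are bang-bang. In \cite{HJ2} a maximum principle is proved for the intensity-based model, and control with killing at a boundary is left open. Dynamic programming for intensity-based contagion is studied in \cite{ZW}. For killing at a boundary without singular feedback, see \cite{ALL,CTZ} for optimality conditions and \cite{CJS} for the value function.

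We use several ideas from elsewhere. Varying a control by a change of measure is classical \cite{DV}, and so is the derivation of multipliers from an exact penalty \cite{Cla}. The competitor in Section \ref{sec:shape} is a mean-field version of Aldous's rule of pushing the laggard, analysed by Tang and Tsai \cite{TT}. The potential with which we evaluate it is familiar from Root's embedding \cite{CW} and from obstacle formulations of the Stefan problem, see \cite{Mun}.

\subsection{The Price of a Default}

Let $Y_t$ be the value to the planner of one more unit of capital in a given bank. A default at time $t$ has a direct marginal cost $\Psi_t$. It also removes capital from each survivor, in proportion to $\alpha$. Its full price should therefore be
\[
p_t=\Psi_t+\alpha\,\ev[Y_t\one_{t<\tau}\,|\,\F^0_\infty],
\]
and each bank should be managed as if its own default incurred the penalty $p_\tau$. Our results make this rigorous. They also show that the systemic part $p_t-\Psi_t$ equals $\alpha/\sigma_0$ times the exposure of the planner's total cost to a fall in the common noise.

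\subsection{Main Contributions and Structure of the Paper}

The results are stated in Section \ref{sec:main}. The first is the maximum principle with common noise, Theorem \ref{thm:common}, which we prepare in Section \ref{sec:minimal} and prove in Section \ref{sec:common}. The second, Theorem \ref{thm:det}, covers $\sigma_0=0$ and includes the bang-bang property. Its proof is in Section \ref{sec:det}. Neither result needs a smallness condition or any regularity of the initial law or the loss. Thirdly, Section \ref{sec:shape} shows that optimal policies are of threshold type in the absence of cascades, and that cascades can destroy this structure. The appendix contains a stability estimate.

\section{Main Results}\label{sec:main}

Fix $T,\alpha,\sigma,\bar g>0$, $\sigma_0\ge0$, and a probability measure $\nu_0$ on $[0,\infty)$. Set $G=[0,\bar g]$. For processes, ``a.e.'' refers to $\mathrm{Leb}\otimes\pr$. The constant $C$ may change from line to line.

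\subsection{The Control Problem}

The following assumption is in force throughout.

\begin{assumption}
The function $f\colon G\to[0,\infty)$ is convex and continuous with $f(0)=0$. The functions $\psi_0\colon[0,T]\times[0,1]\to\R$ and $\psi_1\colon[0,1]\to\R$ are continuous and have continuous nonnegative derivatives $\psi_0'$, $\psi_1'$ in their last variable.
\end{assumption}

We work in the weak formulation, as in \cite{CRR,HJ1}.

\begin{definition}\label{def:system}
A \emph{control system} consists of a probability space, filtrations $\FF^0\subset\FF$ on $[0,\infty)$ satisfying the usual conditions, and $(\xi,W,W^0,\gamma)$ with the following properties, where $\ev^0$ and $\pr^0$ denote conditioning on $\F^0_\infty$:
\begin{enumerate}
\item $(W,W^0)$ is a two-dimensional $\FF$-Brownian motion and $W^0$ is $\FF^0$-adapted;
\item $\ev^0\chi$ is $\F^0_t$-measurable for every bounded $\F_t$-measurable $\chi$;
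\item $\xi\sim\nu_0$ is $\F_0$-measurable and independent of $\F^0_\infty$, and $W$ is a Brownian motion for $(\F_t\vee\F^0_\infty)_{t\ge0}$;
\item $\gamma$ is $\FF$-progressive, takes values in $G$, and vanishes after $T$.
\end{enumerate}
If $\sigma_0=0$, we omit $W^0$ and take $\FF^0$ to be trivial.
\end{definition}

By (ii), $\FF^0$-supermartingales are $\FF$-supermartingales. The \emph{free process} of the system is
\[
R_t=\xi+\int_0^t\gamma_s\d s+\sigma W_t+\sigma_0W^0_t .
\]
Its \emph{state} $(X,\tau,L)$ is the solution of \eqref{eq:state} with the smallest loss, see Lemma \ref{lem:minimal}. We set $L_{0-}=0$, $\bt=\tau\wedge T$, and
\[
F=\int_0^\bt f(\gamma_t)\d t,\qquad \mathcal C(L)=\int_0^T\psi_0(t,L_t)\d t+\psi_1(L_{T-}),\qquad K=\ev^0F+\mathcal C(L).
\]
A system is \emph{optimal} if it minimises the cost $\ev K$ over all control systems. Setting $\gamma=0$ after $\tau$ changes neither $\tau$ nor the cost, and we always do this for an optimal system.

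\begin{remark}
Allowing other solutions of \eqref{eq:state} does not lower the infimum, since one can switch off the control at default and pass to the minimal solution. For $\psi_1=0$ and square-integrable $\nu_0$, optimal systems exist by \cite[Theorem 2.17, Proposition 2.20]{HJ1} (if $\sigma_0=0$, condition on the common information). The problem of \cite{CRR}, where existence is also proved, has $\sigma_0=0$, $\psi_0=0$, and linear $f$ and $\psi_1$.
\end{remark}

The direct cost of a default is the bounded c\`adl\`ag supermartingale
\[
\Psi_t=\one_{t<T}\,\ev\biggl[\int_t^T\psi_0'(s,L_s)\d s+\psi_1'(L_{T-})\,\bigg|\,\F^0_t\biggr].
\]

\subsection{The Maximum Principle with Common Noise}

Let $Z$ be the integrand of $W^0$ in the Kunita--Watanabe decomposition of the bounded martingale $\ev[K|\F^0_t]$.

\begin{theorem}\label{thm:common}
Let $\sigma_0>0$ and consider an optimal control system. Then $-\alpha Z/\sigma_0$ agrees a.e.\ on $(0,T)$ with a nonnegative c\`adl\`ag $\FF^0$-supermartingale $(q_t)_{t>0}$ that vanishes on $[T,\infty)$. Set $p=\Psi+q$. There are stopping times $\varrho_n\uparrow\bt$ and processes $(U,Y,N)$, with $Y\ge0$ and $Y=0$ after $\bt$, such that the following holds.
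\begin{enumerate}
\item \emph{(Adjoint equation.)} On $\{\varrho_n>0\}$ and for $t\le\varrho_n$,
\begin{equation}\label{eq:adjoint}
\mathrm dU_t=-f(\gamma_t)\d t-\sigma Y_t\d W_t+\mathrm dN_t ,
\end{equation}
where $\int Y\d W$ and $N$, stopped at $\varrho_n$, are square-integrable martingales and $N$ is orthogonal to $W$. For $0<t<\bt$,
\begin{equation}\label{eq:bounds}
\ev[p_\tau|\F_t]\le U_t-\ev\biggl[\int_t^\bt f(\gamma_s)\d s\,\bigg|\,\F_t\biggr]\le p_t .
\end{equation}
\item \emph{(Terminal condition.)} On $\{\tau>T\}$ we have $U_T=0$. On $\{0<\tau\le T\}$ we have $\ev[p_\tau|\F_{\tau-}]\le U_{\tau-}\le p_{\tau-}$, and $U_{\tau-}=p_\tau$ if $L$ is continuous at $\tau$.
\item \emph{(Minimum condition.)} For a.e.\ $t<\bt$, the value $\gamma_t$ minimises $g\mapsto f(g)-gY_t$ over $G$.
\item \emph{(Price of a default.)} For a.e.\ $t<T$, we have $p_t=\Psi_t+\alpha\,\ev^0[Y_t]$.
\end{enumerate}
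\end{theorem}

In particular, if $f(g)=wg$, then $\gamma=\bar g$ on $\{Y>w\}$ and $\gamma=0$ on $\{Y<w\}$.

\subsection{Optimal Bailouts without Common Noise}

If $\sigma_0=0$, the loss is deterministic. We use the coordinate $z=x+\alpha L_t$, in which the bank is at $R_t$, and set
\[
\mathcal O=\{(t,z):0<t<T,\ z>\alpha L_t\},\qquad H(y)=\min_{g\in G}\,(f(g)-gy).
\]
The set $\mathcal O$ is open. We call $\gamma$ \emph{saturated} if $\gamma_t=\bar g$ for a.e.\ $t<\bt$.

\begin{theorem}\label{thm:det}
Let $\sigma_0=0$ and consider an optimal control system. Suppose that $\psi_1=0$ or that $\gamma$ is not saturated. Then there is a bounded nonincreasing function $q\ge0$, vanishing on $[T,\infty)$, such that the following holds with $p=\Psi+q$.
\begin{enumerate}
\item The process $U_t=\ev[\int_t^\bt f(\gamma_s)\d s+p_\tau|\F_t]$ satisfies \eqref{eq:adjoint} on $[0,\bt]$, and Items (iii) and (iv) of Theorem \ref{thm:common} hold.
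\item With $L$ and $p$ frozen, $\gamma$ minimises $\ev[\int_0^\bt f(\gamma_t)\d t+p_\tau]$ over all controls of a single bank.
\item There is a bounded solution $u\in C^{1,2}(\mathcal O)$ of
\begin{equation}\label{eq:hjb}
\partial_tu+\tfrac{\sigma^2}2\partial_z^2u+H(-\partial_zu)=0
\end{equation}
such that $U_t=u(t,R_t)$ and, a.e., $Y_t=v(t,R_t)$ on $(0,\bt)$, where $v=-\partial_zu$.
\item If $f(g)=wg$ with $w>0$, then $\{v=w\}$ is a Lebesgue null set and $\gamma_t=\bar g\,\one_{v(t,R_t)>w}$ for a.e.\ $t<\bt$.
\end{enumerate}
\end{theorem}

A saturated control is itself a bang-bang feedback. So for linear $f$ every optimal control has this form. In particular, this covers the problem of \cite{CRR} for all values of its parameters. Next, we ask which banks are supported.

\begin{assumption}\label{ass:nc}
For every control system, $L$ is continuous on $[0,\infty)$ with $L_0=0$.
\end{assumption}

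\begin{theorem}\label{thm:threshold}
Let $\sigma_0=0$, let Assumption \ref{ass:nc} hold, and suppose that $\psi_0'>0$ or $\psi_1'>0$. Then for every optimal system and a.e.\ $t<T$, the injection $\gamma_t$ is a nonincreasing function of $X_t$ on $\{t<\tau\}$. If $f(g)=wg$ with $w>0$, there are thresholds $c_t\in[0,\infty]$ with $\gamma_t=\bar g\,\one_{X_t<c_t}$ for a.e.\ $t<\bt$.

Assumption \ref{ass:nc} holds if $\nu_0$ has a density $\rho_0$ with $2\alpha\|\rho_0\|_\infty<e^{-8\bar g^2T/\sigma^2}$.
\end{theorem}

Assumption \ref{ass:nc} cannot be dropped.

\begin{proposition}\label{prop:triage}
In the setting of Theorem \ref{thm:det} (iv), suppose that $L$ jumps at $t_*\in(0,T)$.
\begin{enumerate}
\item For every compact $J\subset(\alpha L_{t_*-},\alpha L_{t_*})$, banks with $R_t\in J$ receive no capital during some interval $(t_*-\delta,t_*)$.
\item If $w<\Psi_{t_*}/(2\alpha+4\sigma\sqrt T)$, then during such an interval all surviving banks with $R_t$ in some open interval above $\alpha L_{t_*}$ receive $\bar g$.
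\end{enumerate}
Both hypotheses hold if $\psi_0(t,\ell)=\ell$, $\psi_1=0$, $\nu_0=\delta_{x_0}$, and $x_0,w>0$ are small enough.
\end{proposition}

\subsection{Future Work}

With common noise, we do not prove that $\{Y=w\}$ is negligible, nor that the local martingale in \eqref{eq:adjoint} is uniformly integrable. If $p$ and $L$ jump together, Theorem \ref{thm:common} only gives bounds on the terminal value of $U$. Settling these points would lead towards an analogue of Theorem \ref{thm:det} for $\sigma_0>0$. Our method also uses that contagion and common noise shift all banks equally, so state-dependent coefficients would need a further idea.

\section{Minimal Solutions and the Announcement of Defaults}\label{sec:minimal}

In this section the control system is arbitrary. We realise $\pr^0$ as a regular conditional law of the processes involved, so that we can argue for a fixed outcome of the common information. For such an outcome and $t_1\le\infty$, call a random time $\vartheta$ \emph{sustainable on} $[0,t_1)$ if $\pr^0$-a.s.
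\[
R_t>\alpha\,\pr^0(\vartheta\le t)\quad\text{for all }t<\vartheta\wedge t_1 .
\]
The default time of any solution of \eqref{eq:state} is sustainable. The following construction is that of \cite{CRS,CRR}.

\begin{lemma}\label{lem:minimal}
Equation \eqref{eq:state} has a solution $(X,\tau,L)$ such that $\tau\ge\vartheta\wedge t_1$ holds $\pr^0$-a.s.\ whenever $\vartheta$ is sustainable on $[0,t_1)$.
\end{lemma}

\begin{proof}
Put $\ell^0=0$, $\tau^n=\inf\{t\ge0:R_t\le\alpha\ell^n_t\}$, and $\ell^{n+1}_t=\pr^0(\tau^n\le t)$. The times $\tau^n$ decrease to a stopping time $\tau$. Set $L_t=\pr^0(\tau\le t)$, so that
\begin{equation}\label{eq:below}
\ell^n\le L,\qquad \liminf_n\ell^n_t\ge L_{t-}.
\end{equation}
Let $\theta=\inf\{t\ge0:R_t\le\alpha L_t\}$. Then $\theta\le\tau^n$. By the law of the iterated logarithm, there are times $t>\theta$ arbitrarily close to $\theta$ with $R_t<R_\theta\le\alpha L_{t-}$, and for these $\tau^n\le t$ eventually. So \eqref{eq:below} alone implies $\tau^n\to\theta$. Hence $\tau=\theta$, and we have a solution.

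If $\vartheta$ is sustainable and $\ell^n_t\le\pr^0(\vartheta\le t)$ for $t<t_1$, then $\tau^n\ge\vartheta\wedge t_1$, so $\ell^{n+1}$ obeys the same bound. The claim follows by induction.
\end{proof}

The next lemma shows that a cascade at time $s$ is stopped by any level $z$ with a positive \emph{buffer}
\[
B_s(z)=z-\alpha+\alpha\,\pr^0(\tau\ge s,\ R_s>z).
\]
The buffer is right-continuous in $z$. For fixed $z$ it is $\FF^0$-predictable, being an increasing limit of left-continuous adapted processes. For $n\ge1$ choose $\eta_n\in(0,1)$ such that, outside an event $E_n$ of probability at most $1/(\alpha n)$, the oscillation of $\sigma W$ on each subinterval of $[0,T+n]$ of length $\eta_n$ is at most $1/n$.

\begin{lemma}\label{lem:buffer}
The following statements hold almost surely.
\begin{enumerate}
\item Let $s<t\le(s+\eta_n)\wedge(T+n)$. If $B_s(z)\ge4/n$ and $\sigma_0W^0$ oscillates by at most $1/n$ on $[s,t]$, then $\alpha L_r\le z-3/n$ for $r\in[s,t)$. In particular, $B_s(z)>0$ implies $z>\alpha L_s$.
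\item If $\sigma_0>0$, then $\alpha L_s=\inf\{z:B_s(z)>0\}$ for all $s$. In particular, $L$ is predictable.
\end{enumerate}
\end{lemma}

Item (ii) is the physical jump condition, known without control from \cite{HLS,LS1,LS2}.

\begin{proof}
(i) Let $\vartheta=\infty$ on $\{\tau\ge s,R_s>z\}\setminus E_n$ and $\vartheta=\tau\wedge s$ elsewhere. For $r<s$ we have $\{\vartheta\le r\}=\{\tau\le r\}$. For $r\in[s,t)$ we have
\[
\alpha\,\pr^0(\vartheta\le r)\le z-B_s(z)+1/n\le z-3/n,
\]
while $R_r>z-2/n$ on $\{\vartheta=\infty\}$. So $\vartheta$ is sustainable on $[0,t)$, and Lemma \ref{lem:minimal} applies.

(ii) Otherwise, (i) and the optional section theorem give an $\FF^0$-stopping time $\theta$, finite with positive probability, and an $\F^0_\infty$-measurable $z_0>\alpha L_\theta$ with $B_\theta\le0$ on $(-\infty,z_0]$. This means that
\[
\alpha\,\pr^0(\tau<\theta\text{ or }R_\theta\le z)\ge z\wedge z_0\quad\text{for all }z\in\R .
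\]
Put $z_h=\alpha L_{\theta+h}-\bar gh-\sigma_0(W^0_{\theta+h}-W^0_\theta)$ and $\zeta_h=\sigma(W_{\theta+h}-W_\theta)$. A bank with $R_\theta\le z_h-\zeta_h$ has defaulted by time $\theta+h$, and $\zeta_h$ is independent of $\F_\theta\vee\F^0_\infty$. Since $z_h\to\alpha L_\theta<z_0$, we obtain
\[
\alpha L_{\theta+h}\ge\ev^0[(z_h-\zeta_h)\wedge z_0]=z_h-o(h)
\]
as $h\downarrow0$ along the rationals. Hence $\sigma_0(W^0_{\theta+h}-W^0_\theta)\ge-\bar gh-o(h)$, contradicting the law of the iterated logarithm.
\end{proof}

We now announce $\tau$ by shifts of finite energy. Define the increasing sequence of stopping times
\[
\varrho_n=\inf\Bigl\{s\ge0:\ \sup_{z<R_s}B_s(z)\le4/n\Bigr\}\wedge T .
\]

\begin{proposition}\label{prop:announce}
Let $\sigma_0>0$. Then $\varrho_n\uparrow\bt$, and $\varrho_n=T$ eventually on $\{\tau>T\}$. For each $n$ there is an adapted, absolutely continuous, nondecreasing process $a^n$ with values in $[0,1]$ that vanishes on $[0,\varrho_n]$, reaches $1$ strictly before $\tau$ on $\{\varrho_n>0\}$, and satisfies $\ev[\int_0^\infty|\dot a^n_t|^2\d t\,|\,\F_{\varrho_n}]\le C_n$ for a constant $C_n$.
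\end{proposition}

\begin{proof}
As $R_\tau\le\alpha L_\tau$, Lemma \ref{lem:buffer} (i) gives $\varrho_n\le\bt$. Let $s<\tau$. By Lemma \ref{lem:buffer} there is $z\in(\alpha L_s,R_s)$ with $B_s(z)>0$. Any bank with $\tau\ge s$ and $R_s>z$ has $\tau>s$, so it has $\tau\ge r$ and $R_r>z$ for all $r$ near $s$. By Fatou's lemma, $r\mapsto B_r(z)$ is lower semicontinuous at $s$. Thus the supremum defining $\varrho_n$ is bounded away from zero near $s$, and hence on compact subsets of $[0,\tau)$. This proves the first sentence.

Suppose that $\varrho_n>0$, that $\varrho_n<t<\varrho_n+\eta_n$, and that $\sigma W$ and $\sigma_0W^0$ both oscillate by less than $1/n$ on $[\varrho_n,t]$. We claim that $\tau>t$. The bounds on length and oscillation persist on some $[s,t']$ with $s<\varrho_n$ and $t'>t$. There is $z<R_s$ with $B_s(z)>4/n$. By Lemma \ref{lem:buffer} (i), $R_r>z-2/n>\alpha L_r$ on $[s,t]$, which proves the claim.

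Let $\theta_0=\varrho_n$. Let $\theta_j$ be the first time after $\theta_{j-1}$ at which $\sigma W$ or $\sigma_0W^0$ has moved by $2^{-j-2}/n$, or a time $2^{-j-1}\eta_n$ has elapsed. By the claim, $\sup_j\theta_j<\tau$ on $\{\varrho_n>0\}$. Let $a^n$ grow at speed $8^j$ on $(\theta_{j-1},\theta_j]$ until it reaches $1$. It does so no later than in the first stage $j_*$ with $\theta_{j_*}-\theta_{j_*-1}\ge8^{-j_*}$, so $\int|\dot a^n|^2\d t\le8^{j_*}$. The Gaussian tail bound gives $\pr(j_*>j\,|\,\F_{\varrho_n})\le Ce^{-c2^j}$, with $C,c>0$ depending on $n$. This yields the energy bound.
\end{proof}

\section{The Maximum Principle with Common Noise}\label{sec:common}

We fix an optimal system. Subsection \ref{sec:variation} applies to all $\sigma_0\ge0$.

\subsection{Variations by a Change of Measure}\label{sec:variation}

Extend $f$ by zero to $[-1,0]$, which keeps it convex. A \emph{direction} is a pair $(g,k)$, where $g$ is $\FF$-progressive with values in $[-1,\bar g]$ and $k=\int_0^\cdot\dot k_t\d t$ with $\dot k$ bounded and $\FF^0$-progressive. We require that, for some constant $s>0$, we have $g=\gamma$ outside $(s,\bt]$ and $k=0$ on $[0,s]$. Set
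\begin{gather*}
\phi=\sigma^{-1}(g-\gamma-\alpha\dot k)\one_{[0,\bt]},\qquad \chi=\int_0^T\phi_t\d W_t,\qquad D_t=\ev^0[\chi\one_{\tau\le t}],\\
I(g,k)=\ev\biggl[\int_0^\bt\bigl(f(g_t)-f(\gamma_t)\bigr)\d t+\chi(F+\Psi_\tau)\biggr].
\end{gather*}
The directions form a convex set, on which $I$ is convex and $D-k$ is affine.

For $\epsilon\in(0,1)$ let $\pr^\epsilon$ have density $\mathcal E_T$, where $\mathcal E$ is the stochastic exponential of $\epsilon\int\phi\d W$. Put $W^\epsilon=W-\epsilon\int\phi\d t$ and $\gamma^\epsilon=(\gamma+\epsilon(g-\gamma))^+$. Then $(\xi,W^\epsilon,W^0,\gamma^\epsilon)$ is a control system under $\pr^\epsilon$. Indeed, Items (i) and (iii) of Definition \ref{def:system} follow from Girsanov's theorem in the two filtrations. Item (ii) holds because $\ev^\epsilon[\,\cdot\,|\F^0_\infty]=\ev^0[\,\cdot\;\mathcal E_t]$ on $\F_t$. The free process of this system satisfies
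\begin{equation}\label{eq:free}
R^\epsilon_t\ge R_t+\alpha\epsilon k_t>\alpha(L_t+\epsilon k_t)\quad\text{for }t<\bt .
\end{equation}
We keep the symbol $\tau$ for the original default time and let $\ell^\epsilon_t=\pr^\epsilon(\tau\le t|\F^0_\infty)$. Since $\phi$ is bounded, $\ev^0|\mathcal E_T-1-\epsilon\chi|^2\le C\epsilon^4$. Moreover, $\mathcal E_T-1=\chi=0$ on $\{\tau\le s\}$. Therefore
\begin{equation}\label{eq:loss}
|\ell^\epsilon_t-L_t-\epsilon D_t|\le C\epsilon^2\one_{t>s}.
\end{equation}
By the convexity of $f$ and a Taylor expansion of $\mathcal C$,
\begin{equation}\label{eq:cost}
K^\epsilon:=\ev^\epsilon\biggl[\int_0^Tf(\gamma^\epsilon_t)\d t\,\bigg|\,\F^0_\infty\biggr]+\mathcal C(\ell^\epsilon)\le K+\epsilon K'+o(\epsilon),
\end{equation}
with a deterministic error term and the bounded random variable
\[
K'=\ev^0\biggl[\int_0^\bt(f(g_t)-f(\gamma_t))\d t+\chi F\biggr]+\int_0^T\psi_0'(t,L_t)D_t\d t+\psi_1'(L_{T-})D_{T-}.
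\]
As $\chi$ is $\F_\tau$-measurable, Fubini's theorem and optional stopping give $\ev K'=I(g,k)$.

The time $\tau$ need not be sustainable in the new system, so $K^\epsilon$ need not bound its cost. Once we have priced this defect, the next lemma produces a multiplier.

\begin{lemma}\label{lem:hb}
Let $\mathcal X$ be a vector space of processes on $[0,T)$ that contains every $D-k$. Let $\mathcal N\colon\mathcal X\to\R$ be sublinear with $\mathcal N(x)\le0$ for $x\le0$. If $I(g,k)+\mathcal N(D-k)\ge0$ for all directions, then there is a positive linear functional $\Lambda\le\mathcal N$ with
\begin{equation}\label{eq:lagrange}
I(g,k)+\Lambda(D-k)\ge0\quad\text{for all directions.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal S(x)$ be the infimum of $\lambda I(g,k)+\mathcal N(x+\lambda(D-k))$ over $\lambda\ge0$ and all directions. Then $\mathcal S\le\mathcal N$, $\mathcal S(0)=0$, and $\mathcal S$ is sublinear by convexity. In particular, it is finite. The Hahn--Banach theorem gives a linear $\Lambda\le\mathcal S$. It is positive because $\Lambda\le\mathcal N$, and $\Lambda(k-D)\le\mathcal S(k-D)\le I(g,k)$.
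\end{proof}

\subsection{Absorbing the Loss into the Common Noise}

Let $\sigma_0>0$ and $q=-(\alpha/\sigma_0)Z\one_{[0,T)}$, so that $\ev\int q_t^2\d t<\infty$. Let $\mathbb H$ be the space of processes $h=\int_0^\cdot\dot h_t\d t$ with $\dot h$ $\FF^0$-progressive and $\ev\int_0^T\dot h_t^2\d t<\infty$.

\begin{proposition}\label{prop:absorb}
If $(g,k)$ is a direction, $h\in\mathbb H$, and $h\ge D-k$ on $[0,T)$, then
\[
I(g,k)+\ev\int_0^Tq_t\dot h_t\d t\ge0 .
\]
\end{proposition}

\begin{proof}
Replacing $h_t$ by $h_t+ct$ and letting $c\downarrow0$ at the end, we may assume that $h_t\ge D_t-k_t+ct$. Let $h^\epsilon$ be $h$ stopped when $\int_0^\cdot\dot h_t^2\d t$ reaches $1/\epsilon$, or at $T$. The event $A_\epsilon=\{\int_0^T\dot h_t^2\d t\ge1/\epsilon\}$ has probability $o(\epsilon)$.

Let $\mathcal E^0$ be the stochastic exponential of $-(\alpha\epsilon/\sigma_0)\int\dot h^\epsilon\d W^0$. The quadratic variation of this integral is at most $C\epsilon$, so $\mathcal E^0$ is a martingale and $\sup_t|\mathcal E^0_t-1|\to0$ in $L^2$. By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities,
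\begin{equation}\label{eq:expand}
\frac{\mathcal E^0_T-1}\epsilon=-\frac\alpha{\sigma_0}\int_0^T\mathcal E^0_t\dot h^\epsilon_t\d W^0_t\longrightarrow-\frac\alpha{\sigma_0}\int_0^T\dot h_t\d W^0_t\quad\text{in }L^1 .
\end{equation}
In particular, $\ev[\mathcal E^0_T\one_{A_\epsilon}]=o(\epsilon)$.

Now replace $\pr^\epsilon$ by $\mathcal E^0_T\cdot\pr^\epsilon$ and $W^0$ by $W^0+(\alpha\epsilon/\sigma_0)h^\epsilon$. Since $\mathcal E^0_T$ is $\F^0_\infty$-measurable, conditional laws given $\F^0_\infty$ do not change. By Girsanov's theorem we again have a control system, with free process $R^\epsilon+\alpha\epsilon h^\epsilon$. On $A_\epsilon^c$ and for small $\epsilon$, Equations \eqref{eq:free} and \eqref{eq:loss} give
\[
R^\epsilon_t+\alpha\epsilon h^\epsilon_t>\alpha(L_t+\epsilon D_t+\epsilon ct)\ge\alpha\ell^\epsilon_t\quad\text{for }t<\bt .
\]
So on $A_\epsilon^c$ the time $\tau$ is sustainable on $[0,T)$, and by Lemma \ref{lem:minimal} the loss of the new system is at most $\ell^\epsilon$ there. All costs are bounded. Hence optimality, \eqref{eq:cost}, and \eqref{eq:expand} yield
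\[
\ev K\le\ev[\mathcal E^0_TK^\epsilon]+o(\epsilon)\le\ev K+\epsilon I(g,k)-\frac{\alpha\epsilon}{\sigma_0}\,\ev\biggl[K\int_0^T\dot h_t\d W^0_t\biggr]+o(\epsilon).
\]
The last expectation equals $\ev\int_0^TZ_t\dot h_t\d t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:common}}

\emph{Step 1: The supermartingale.} The direction $(\gamma,0)$ shows that $\ev\int q\dot h\d t\ge0$ for all nonnegative $h\in\mathbb H$. The ramp $r\mapsto1\wedge m(r-t)^+$ is nonnegative, decreasing in $t$, and increasing in $m$. Take for $h$ such a ramp, or a nonnegative difference of two, multiplied by the indicator of an $\FF^0$-event known at their start. We find that
\[
q^m_t=m\,\ev\biggl[\int_t^{t+1/m}q_r\d r\,\bigg|\,\F^0_t\biggr]
\]
is a nonnegative supermartingale and increases with $m$. It has a c\`adl\`ag version, and $\ev q^m_t\le t^{-1}\ev\int|q_r|\d r$. By Meyer's theorem \cite[Theorem VI.18]{DM}, an integrable increasing limit of nonnegative c\`adl\`ag supermartingales is a c\`adl\`ag supermartingale. As $q^m\to q$ in $L^2(\mathrm{Leb}\otimes\pr)$, the limit is the required version of $q$.

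\emph{Step 2: The multiplier.} Let $\mathcal X$ consist of the bounded c\`adl\`ag $\FF^0$-adapted processes on $[0,T)$ that vanish on $[0,s]$ for some $s>0$. Put
\[
\mathcal N(x)=\inf\biggl\{\ev\int_0^Tq_t\dot h_t\d t:\ h\in\mathbb H,\ h\ge x\biggr\}.
\]
The infimum is over a nonempty set and $\mathcal N(0)=0$, so $\mathcal N$ is finite and sublinear. Proposition \ref{prop:absorb} and Lemma \ref{lem:hb} give a positive linear $\Lambda\le\mathcal N$ satisfying \eqref{eq:lagrange}. Applying $\Lambda\le\mathcal N$ to $\pm h$ shows that $\Lambda(h)=\ev\int q\dot h\d t$ on $\mathcal X\cap\mathbb H$. By Definition \ref{def:system} (ii) it follows that
\begin{equation}\label{eq:ac}
\Lambda\bigl((\ev^0a_t)_{t<T}\bigr)=\ev\int_0^Tq_t\dot a_t\d t
\end{equation}
for every bounded, absolutely continuous, $\FF$-adapted $a$ with $\ev\int\dot a^2\d t<\infty$ that vanishes on some $[0,s]$.

Let $\chi$ be $\F_\tau$-measurable, with $\ev^0\chi^2$ bounded and $\chi=0$ on $\{\tau\le s\}$ for some $s>0$. Define
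\[
\Pi(\chi)=\Lambda\bigl((\ev^0[\chi\one_{\tau\le t}])_{t<T}\bigr).
\]
With $C_s=\Lambda(\one_{[s,T)})$, positivity gives
\begin{equation}\label{eq:pi1}
|\Pi(\chi)|\le C_s\bigl\|\ev^0|\chi|\bigr\|_\infty .
\end{equation}
Suppose that $\chi=\int\phi\d W$ with $\phi$ bounded and supported in $(s,\bt]$. Then $|\ev^0[\chi\one_{\tau\le t}]|\le(\ev^0\int_0^t\phi_r^2\d r)^{1/2}$. Using $\sqrt x\le c+x/c$ and \eqref{eq:ac}, we obtain
\begin{equation}\label{eq:pi2}
|\Pi(\chi)|\le cC_s+c^{-1}\,\ev\int_0^Tq_t\phi_t^2\d t\quad\text{for all }c>0 .
\end{equation}

\emph{Step 3: The adjoint process.} Let $\chi\ge0$ be bounded and $\F_{\varrho_n}$-measurable, and let it vanish on $\{\varrho_n\le s\}$. By Proposition \ref{prop:announce},
\[
\chi\,(1\wedge m(t-\tau)^+)\le\chi\one_{\tau\le t}\le\chi a^n_t .
\]
Apply $\ev^0$, then $\Lambda$, and use \eqref{eq:ac}. Letting $m\to\infty$ with Fatou's lemma gives
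\[
\ev[\chi q_\tau]\le\Pi(\chi)\le\ev\biggl[\chi\int_0^Tq_t\d a^n_t\biggr].
\]
The upper bound shows that $\Pi$ defines a countably additive measure, absolutely continuous with respect to $\pr$, on the trace of $\F_{\varrho_n}$ on $\{\varrho_n>s\}$. As $s$ is arbitrary, there is an $\F_{\varrho_n}$-measurable density $\pi_n$ on $\{\varrho_n>0\}$ with
\begin{equation}\label{eq:density}
\Pi(\chi)=\ev[\chi\pi_n],\qquad \ev[q_\tau|\F_{\varrho_n}]\le\pi_n\le\ev\biggl[\int_0^Tq_t\d a^n_t\,\bigg|\,\F_{\varrho_n}\biggr]\le q_{\varrho_n}.
\end{equation}
The last inequality is optional stopping at the passage times of $a^n$. Put $\pi_n=0$ on $\{\varrho_n=0\}$. The energy bound on $a^n$ and the conditional Cauchy--Schwarz inequality give $\pi_n\in L^2$. By truncation and \eqref{eq:pi1}, the identity in \eqref{eq:density} extends to signed $\chi$ with $\ev^0\chi^2$ bounded.

Every $\chi$ allowed for $n$ is allowed for $n+1$, so $\pi_n=\ev[\pi_{n+1}|\F_{\varrho_n}]$ on $\{\varrho_n>0\}$. We can thus define
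\[
U_t=\ev[F+\Psi_\tau+\pi_n\,|\,\F_t]-\int_0^tf(\gamma_r)\d r\quad\text{for }t\le\varrho_n,\text{ on }\{\varrho_n>0\}.
\]
The Kunita--Watanabe decomposition gives $Y$ and $N$ satisfying \eqref{eq:adjoint}. Since $\Psi$ and $q$ are supermartingales, \eqref{eq:density} implies \eqref{eq:bounds}, also at $t=\varrho_n$.

\emph{Step 4: The terminal condition.} On $\{\tau>T\}$ we eventually have $\varrho_n=T$ and $\pi_n=0$, so $U_T=0$. On $\{0<\tau\le T\}$ the times $\varrho_n$ increase to $\tau$ and are strictly smaller than $\tau$. This event is determined by $(\varrho_n)_n$, and on it $\bigvee_n\F_{\varrho_n}$ agrees with $\F_{\tau-}$. The limit $U_{\tau-}$ exists because $U+\int f(\gamma)\d t$ is a nonnegative local martingale before $\tau$. Letting $n\to\infty$ in \eqref{eq:bounds} at $t=\varrho_n$ gives $\ev[p_\tau|\F_{\tau-}]\le U_{\tau-}\le p_{\tau-}$.

Given $\F^0_\infty$, the path $p$ has countably many jumps, and $\pr^0(\tau=t)=L_t-L_{t-}$. Hence $p_\tau=p_{\tau-}$ a.s.\ on $\{L_\tau=L_{\tau-}\}$. As $L$ is predictable, this event lies in $\F_{\tau-}$. So on it both bounds equal $p_\tau$.

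\emph{Step 5: Items (iii) and (iv).} Let $\phi$ be bounded, progressive, and supported in $(s,\varrho_n]$, and let $\chi=\int\phi\d W$. By Step 3 and the It\^o isometry,
\begin{equation}\label{eq:duality}
\ev[\chi(F+\Psi_\tau)]+\Pi(\chi)=-\sigma\,\ev\int_0^T\phi_tY_t\d t .
\end{equation}
Choosing $\phi=\operatorname{sgn}(Y)\one_{(s,\varrho_n]}$ and using \eqref{eq:pi1} shows that $\ev\int_s^T|Y_t|\d t<\infty$. By \eqref{eq:pi2} and dominated convergence, \eqref{eq:duality} then extends to bounded $\phi$ supported in $(s,\bt]$. For a direction we have $\Lambda(D)=\Pi(\chi)$, so \eqref{eq:lagrange} becomes
\begin{equation}\label{eq:final}
\ev\int_0^\bt\bigl(f(g_t)-f(\gamma_t)-(g_t-\gamma_t)Y_t\bigr)\d t+\ev\int_0^T\dot k_t(\alpha Y_t-q_t)\d t\ge0 .
\end{equation}
Taking $g=\gamma$ and varying $k$ gives $q=\alpha\ev^0[Y]$ a.e., which is (iv). Taking $k=0$ shows that $\gamma_t$ minimises $f(g)-gY_t$ over $[-1,\bar g]$ for a.e.\ $t<\bt$. This gives (iii). It also gives $Y\ge0$, because for $Y_t<0$ the only minimiser is $-1$. \qed

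\section{The Maximum Principle without Common Noise}\label{sec:det}

Throughout this section we assume the hypotheses of Theorem \ref{thm:det}.

\subsection{An Exact Penalty}

Lemma \ref{lem:stability} in the appendix now replaces the shift of the common noise. For a direction, set $e=\sup_{t<T}(D_t-k_t)^+$.

\begin{proposition}\label{prop:penalty}
There is a constant $C$ such that $I(g,k)+Ce\ge0$ for all directions.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\tilde\tau$ be the default time of the system $(\pr^\epsilon,R^\epsilon)$. By \eqref{eq:free} and \eqref{eq:loss}, $\tau$ is sustainable on $[0,T)$ for the free process $R^\epsilon+\alpha\delta$, for some positive $\delta=\epsilon e+O(\epsilon^2)$. Lemmas \ref{lem:minimal} and \ref{lem:stability} give
\begin{equation}\label{eq:extra}
\int_0^T\pr^\epsilon(\tilde\tau\le t<\tau)\d t\le C_0\delta .
\end{equation}
So the running cost of the loss exceeds that of $\ell^\epsilon$ by at most $C\delta$. If $\psi_1=0$, optimality and \eqref{eq:cost} finish the proof.

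\emph{Step 2.} Otherwise $\gamma$ is not saturated. Fix $0<s<t_0<t_1<T$ such that $A=\{\tau>t_0,\ \int_s^{t_0}(\bar g-\gamma_t)\d t>0\}$ has positive probability. Put $C_1=C_0/(T-t_1)$. Call a direction \emph{good} if
\[
\Gamma(g,k):=\sup_{t_1\le t<T}(D_t-k_t)+C_1e<0 .
\]
Consider a good direction. By \eqref{eq:extra} there is $t_2\in(t_1,T)$ with $\pr^\epsilon(\tilde\tau\le t_2<\tau)\le C_1\delta$. Let $\vartheta=\tilde\tau$ on $\{\tilde\tau\le t_2\}$ and $\vartheta=\tau\vee t_2$ elsewhere. For $t<t_2$ we have $\{\vartheta\le t\}=\{\tilde\tau\le t\}$. For $t\in[t_2,T)$, the inequality $t<\vartheta$ implies $t<\tau$, and for small $\epsilon$
\[
\pr^\epsilon(\vartheta\le t)\le\ell^\epsilon_t+C_1\delta\le L_t+\epsilon k_t .
\]
By \eqref{eq:free}, $\vartheta$ is sustainable on $[0,T)$ for $R^\epsilon$. Hence $\pr^\epsilon(\tilde\tau<T)\le\ell^\epsilon_{T-}+C_1\delta$. This controls the terminal cost, so $I+Ce\ge0$ for good directions.

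\emph{Step 3.} We construct a good direction. Let $\tau'\ge\tau$ be the time at which $R+\int_0^\cdot\one_{(s,T]}(\bar g-\gamma)\d t$ first falls to $\alpha L$ or below. On $A$, consider the continuous paths $y$ on $[t_0,T]$ that start at $R_{t_0}$ and satisfy
\[
\inf_{[t_0,t_1]}(y-\alpha L)<0,\qquad \inf_{[t_0,T]}(y-\alpha L)>-\int_s^{t_0}(\bar g-\gamma_t)\d t .
\]
They form an open set. It is nonempty, as one sees by lowering a path above $\alpha L$ on $(t_0,t_1)$ until it just crosses. Given $\F_{t_0}$, the law of $R$ is equivalent to that of a Brownian motion with variance $\sigma^2$. So $c:=\pr(\tau\le t_1,\ \tau'\ge T)>0$.

Let $\bar{\mathcal E}$ be the stochastic exponential of $\sigma^{-1}\int\one_{(s,\bt]}(\bar g-\gamma)\d W$. By Girsanov's theorem,
\[
\ev[(\bar{\mathcal E}_T-1)\one_{\tau\le t}]=-\pr(\tau\le t<\tau')\le-c\one_{t\ge t_1}\quad\text{for }t<T.
\]
Put $g^m=\gamma+m^{-1}(\bar{\mathcal E}\wedge m)(\bar g-\gamma)\one_{(s,\bt]}$. For the direction $(g^m,0)$ we have $m\chi\to\bar{\mathcal E}_T-1$ in $L^2$, so $mD$ converges uniformly to the function above. Thus $(g^m,0)$ is good for a large $m$, which we fix.

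\emph{Step 4.} The functionals $I$, $e$, and $\Gamma$ are convex. Given any direction and $\lambda>(1+C_1)e/|\Gamma(g^m,0)|$, its convex combination with $(g^m,0)$ in the ratio $1:\lambda$ is therefore good. Step 2 gives $I(g,k)+Ce+C'\lambda\ge0$, where $C'$ depends only on $g^m$. Let $\lambda$ decrease to its lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}

We use standard linear and semilinear parabolic theory as in \cite{Lie}, and one further result.

\begin{theorem}[Unique continuation, \cite{AV}]\label{thm:uc}
Let $J$ be an open interval. Suppose that $\omega\in W^{1,2}_{2,\mathrm{loc}}$ satisfies $|\partial_t\omega+\frac{\sigma^2}2\partial_z^2\omega|\le C(|\omega|+|\partial_z\omega|)$ in $(t_0-r,t_0+r)\times J$. If $\omega(t_0,\cdot)$ vanishes to infinite order at a point of $J$, then it vanishes on $J$.
\end{theorem}

\emph{Item (i).} Apply Lemma \ref{lem:hb} to the bounded functions on $[0,T)$, with $\mathcal N(x)=C\sup x^+$. Put $q_t=\Lambda(\one_{[t,T)})$, which is bounded, nonnegative, and nonincreasing. If $x\ge0$ is bounded, nondecreasing, and right-continuous, then it is the uniform limit of $n^{-1}\sum_{i\ge1}\one_{\{x\ge i/n\}}$. Hence $\Lambda(x)=\int_{[0,T)}q\d x$, where $x_{0-}=0$. By linearity, $\Lambda(D)=\ev[\chi q_\tau]$ and $\Lambda(k)=\int q\dot k\d t$. Define $Y$ and $N$ by the Kunita--Watanabe decomposition of $\ev[F+p_\tau|\F_t]$. Then \eqref{eq:lagrange} again becomes \eqref{eq:final}, and we conclude as before.

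\emph{Items (ii) and (iii).} One-sided mollification gives smooth functions $\ell^n$ that satisfy \eqref{eq:below}, with $\ell^n_0=0$. As in Lemma \ref{lem:minimal}, the hitting times $\tau_n\ge\tau$ of $\alpha\ell^n$ by $R$ converge to $\tau$. Choose smooth functions $p^n$ with values in $[0,p_0]$ and compact support in $[0,T)$ such that $p^n(\tau)\to p_\tau$ in $L^2$. Thinning out $(\ell^n)_n$, we may assume that $p^n(\tau_n)\to p_\tau$ in $L^2$.

The function $H$ is $\bar g$-Lipschitz with $H(0)=0$. So \eqref{eq:hjb} has a classical solution $u^n$ on $\{z>\alpha\ell^n_t\}$ with lateral data $p^n$, zero terminal data, bounded gradient, and $0\le u^n\le p_0$. Let $U^n_t=u^n(t,R_t)$, stopped at $\tau_n$, and $Y^n_t=-\partial_zu^n(t,R_t)\one_{t<\tau_n}$. Then $(U^n,Y^n,0)$ and $(U,Y,N)$ both solve
\begin{equation}\label{eq:bsde}
\mathrm dU_t=-\bigl(H(Y_t)+\gamma_tY_t\bigr)\d t-\sigma Y_t\d W_t+\mathrm dN_t\quad\text{on }[0,T],
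\end{equation}
the first by It\^o's formula and the second by the minimum condition. Their terminal values are $p^n(\tau_n)$ and $p_\tau$. The driver is Lipschitz, so It\^o's formula for $e^{Ct}|U^n_t-U_t|^2$ gives the usual estimate
\[
\ev\sup_t|U^n_t-U_t|^2+\ev\int_0^T|Y^n_t-Y_t|^2\d t\le C\,\ev|p^n(\tau_n)-p_\tau|^2\to0 .
\]
By interior $W^{1,2}_p$ and Schauder estimates, a subsequence of $(u^n)_n$ converges in $C^{1,2}_{\mathrm{loc}}(\mathcal O)$ to a solution $u$ of \eqref{eq:hjb}. This proves (iii).

For another control $\gamma'$ of a single bank, with hitting times $\tau_n'$, It\^o's formula gives
\[
\ev u^n(0,\xi)\le\ev\biggl[\int_0^{\tau_n'\wedge T}f(\gamma'_t)\d t+p^n(\tau'_n)\biggr].
\]
The law of its free process is equivalent to that of $R$, so the right-hand side converges to the cost of $\gamma'$ in (ii). The left-hand side converges to $\ev U_0$, the cost of $\gamma$.

\emph{Item (iv).} Differentiating \eqref{eq:hjb} shows that $\omega=v-w$ is locally in $W^{1,2}_p$ for all $p<\infty$, with
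\begin{equation}\label{eq:omega}
|\partial_t\omega+\tfrac{\sigma^2}2\partial_z^2\omega|\le\bar g|\partial_z\omega| .
\end{equation}
We argue in the manner of \cite{FG}. If $\{\omega=0\}$ has positive measure, it has a density point $(t_0,z_0)$ with respect to the cylinders $P_r=(t_0-r^2,t_0+r^2)\times(z_0-r,z_0+r)$. Every point of $P_r$ is then within parabolic distance $o(r)$ of a zero of $\omega$. The scaled interior H\"older estimate for \eqref{eq:omega} gives $\sup_{P_r}|\omega|\le o(1)\sup_{P_{2r}}|\omega|$. By iteration, $\omega$ vanishes to infinite order at $(t_0,z_0)$. By Theorem \ref{thm:uc}, $\partial_zu(t_0,\cdot)=-w$ on $[z_0,\infty)$, which is impossible since $u$ is bounded. As $R_t$ has a density for $t>0$, we get $Y_t\ne w$ for a.e.\ $t<\bt$. The minimum condition now determines $\gamma$. \qed

\section{Threshold Policies and the Effect of Cascades}\label{sec:shape}

In this section $\sigma_0=0$. We write $\beta_t=\alpha L_t$ and $A(t,z)=\pr(\tau>t,\ R_t\le z)$.

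\subsection{Proof of Theorem \ref{thm:threshold}}

\emph{Step 1: A potential.} Consider any control system. We have $\tau<\infty$ a.s., and by Assumption \ref{ass:nc} the variable $R_\tau=\alpha L_\tau$ is uniform on $[0,\alpha]$. Hence
\[
\Phi(t,z):=\frac{(z^+)^2}{2\alpha}-\ev(z-R_{t\wedge\tau})^+=\int_{-\infty}^z\Bigl(\frac{(y-\beta_t)^+}\alpha-A(t,y)\Bigr)\d y .
\]
Integrating \eqref{eq:Q} in space gives
\begin{equation}\label{eq:Phi}
\partial_t\Phi=\frac{\sigma^2}2\partial_z^2\Phi-\frac{\sigma^2}{2\alpha}\one_{z>\beta_t}+M,\qquad M(t,z)=\ev[\gamma_t\one_{\tau>t,\,R_t\le z}].
\end{equation}
Clearly $\Phi(t,z)=0$ for $z\le\beta_t$. We claim that $\Phi(t,z)>0$ for $z>\beta_t$. Switch off the control after $t$. By Lemma \ref{lem:minimal} this does not change $\Phi(t,\cdot)$. Jensen's inequality and bounded convergence give
\[
\ev(z-R_{t\wedge\tau})^+\le\ev(z-R_\tau)^+\le z^2/(2\alpha).
\]
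If $z>\alpha$, the second inequality is strict. If $\beta_t<z\le\alpha$, the first is strict, since shortly after $t$ a surviving bank can be on either side of $z$.

\emph{Step 2: A competitor.} Now fix an optimal system. Let $\gamma^\downarrow_t\colon[0,1]\to G$ be the nonincreasing function whose law under Lebesgue measure is that of $\gamma_t$. Put $\Theta_t(m)=\int_0^m\gamma^\downarrow_t(y)\d y$, which is nondecreasing and $\bar g$-Lipschitz. It is the largest possible integral of $\gamma_t$ over an event of probability $m$, so
\[
S(t,z):=\Theta_t(A(t,z))-M(t,z)\ge0 .
\]
If $S(t,\cdot)=0$, each event $\{\tau>t,R_t\le z\}$ carries the largest values of $\gamma_t$. Since $A(t,\cdot)$ is continuous, this means that $\gamma_t=\gamma^\downarrow_t(A(t,R_t))$ a.s.\ on $\{\tau>t\}$. So it suffices to show that $S=0$ a.e.

Let $t_j=j/n$. Define $\gamma^n$ recursively by $\gamma^n=0$ on $[0,t_1)$ and
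\[
\gamma^n_t=\gamma^\downarrow_t\bigl(A^n(t_j,R^n_{t_j})\bigr)\one_{\tau^n>t_j}\quad\text{for }t\in[t_j,t_{j+1}),
\]
where the superscript refers to the system controlled by $\gamma^n$. This is well defined, because $\{\tau^n>t_j\}$ depends only on the control before $t_j$, by Lemma \ref{lem:minimal} and Assumption \ref{ass:nc}. On that event, $A^n(t_j,R^n_{t_j})$ is distributed according to Lebesgue measure on $[0,1-L^n_{t_j}]$. Consequently,
\begin{equation}\label{eq:cheaper}
\ev f(\gamma^n_t)\le\ev f(\gamma_t),\qquad \ev\bigl[\gamma^n_t\one_{\tau^n>t_j,\,R^n_{t_j}\le z}\bigr]=\Theta_t(A^n(t_j,z)).
\end{equation}
For $t\in[t_j,t_{j+1})$ and $j\ge1$, the second identity gives
\[
|M^n(t,z)-\Theta_t(A^n(t,z))|\le2\bar g\Bigl(L^n_t-L^n_{t_j}+\pr\bigl(z\text{ lies between }R^n_{t_j}\text{ and }R^n_t\bigr)\Bigr).
\]
The right-hand side tends to zero in $L^1_{\mathrm{loc}}([0,T]\times\R)$.

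By \eqref{eq:Phi}, the bounded functions $\Phi-\Phi^n$ solve the heat equation with zero initial data and uniformly bounded sources. Along a subsequence, they converge locally uniformly, together with their $z$-derivatives, to some $\Delta=\Phi-\Phi^*$. This limit is bounded, has a bounded continuous $z$-derivative, and is locally in $W^{1,2}_p$ for all $p<\infty$. By Helly's theorem we may also assume that $\beta^n_t\to\beta^*_t$ for all $t\le T$. By Step 1, $\Phi^*\ge0$, and $\Phi^*(t,z)=0$ for $z\le\beta^*_t$. Moreover, $A^n\to A^*$ with
\begin{gather}
A-A^*=\alpha^{-1}\bigl((z-\beta_t)^+-(z-\beta^*_t)^+\bigr)-\partial_z\Delta,\notag\\
\partial_t\Delta-\frac{\sigma^2}2\partial_z^2\Delta=\frac{\sigma^2}{2\alpha}\bigl(\one_{z>\beta^*_t}-\one_{z>\beta_t}\bigr)+\Theta_t(A)-\Theta_t(A^*)-S .\label{eq:Delta}
\end{gather}

\emph{Step 3: Comparison.} Let $\zeta(t,z)=\one_{\beta_t<z\le\beta^*_t}$. By Step 1, $\zeta=1$ implies $\Delta>0$, and $\Delta>0$ implies $z>\beta_t$. So Kato's inequality applied to \eqref{eq:Delta} yields, in the weak sense,
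\[
\partial_t\Delta^+-\frac{\sigma^2}2\partial_z^2\Delta^+\le\bar g|\partial_z\Delta^+|+\frac{\bar g}\alpha\int_{-\infty}^z\zeta(t,y)\d y-\frac{\sigma^2}{2\alpha}\zeta .
\]
Let $\kappa=4\bar g/\sigma^2$ and $h\le T$. Write $\iint$ for the integral over $(0,h)\times\R$, and set $m=\iint\zeta$. Note that $\Delta=0$ for $z\le0$. The maximum principle gives $\Delta^+\le\bar gm/\alpha$ on $[0,h]$. Testing with $e^{-\kappa z}\Delta^+$ then gives $\iint e^{-\kappa z}|\partial_z\Delta^+|^2\le Cm^2$. Finally, we test with $e^{-\kappa z}$. By the choice of $\kappa$, the second term on the right cancels half of the third, so
\[
\frac{\sigma^2}{4\alpha}e^{-\kappa\alpha}m\le\frac{\sigma^2}{4\alpha}\iint e^{-\kappa z}\zeta\le\iint e^{-\kappa z}\Bigl(\frac{\sigma^2\kappa^2}2\Delta^++\bar g|\partial_z\Delta^+|\Bigr)\le C\sqrt h\,m .
\]
Here $C$ depends only on $\alpha,\sigma,\bar g,T$. For small $h$ we get $m=0$ and $\Delta^+=0$ on $[0,h]$. Repeating the argument shows that $\Delta\le0$ everywhere and $\beta^*_t\le\beta_t$ for a.e.\ $t<T$.

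\emph{Step 4: Strict comparison.} On $\mathcal O$, Equation \eqref{eq:Delta} now gives
\[
\partial_t\Delta-\tfrac{\sigma^2}2\partial_z^2\Delta\le\bar g|\partial_z\Delta|-S .
\]
Outside $\mathcal O$ we have $S=0$. Suppose that $S$ does not vanish a.e.\ on $(0,s)\times\R$ for some $s<T$. By the strong maximum principle, $\Delta(t,z)<0$ for $t\in[s,T]$ and $z>\beta_t$. Fix $t\in(s,T]$. As $\beta$ is nondecreasing, $\Delta<0$ on the cylinder $(s,t]\times(\beta_t,\beta_t+1)$. If $\Delta(t,\beta_t)=0$, Hopf's lemma gives $\partial_z\Delta(t,\beta_t)<0$. This is impossible at a maximum of the $C^1$ function $\Delta(t,\cdot)$. Hence $\Phi^*(t,\beta_t)>0$, and so $\beta^*_t<\beta_t$ for all $t\in(s,T]$.

It follows that $\lim_n\mathcal C(L^n)<\mathcal C(L)$. Together with \eqref{eq:cheaper}, this contradicts optimality. So $S=0$ a.e. If $f$ is linear, $\gamma$ only takes the values $0$ and $\bar g$ by Theorem \ref{thm:det} or by saturation, which gives the threshold form.

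\emph{Step 5: The sufficient condition.} For any control system and $h>0$, let $m(t)$ be the supremum of $h^{-1}\pr(R_t\in J)$ over intervals $J$ of length $h$. The derivative of the heat kernel has $L^1$-norm $(2/(\pi\sigma^2t))^{1/2}$, so Duhamel's formula gives
\[
m(t)\le\|\rho_0\|_\infty+\frac{\bar g}\sigma\sqrt{\frac2\pi}\int_0^t\frac{m(r)}{\sqrt{t-r}}\d r .
\]
Weighting by $e^{-8\bar g^2t/\sigma^2}$, we find $m(t)\le2\|\rho_0\|_\infty e^{8\bar g^2T/\sigma^2}<1/\alpha$ on $[0,T]$. This bound persists after $T$, where $\gamma=0$. Hence $B_t(z)>0$ for all $z>\alpha L_{t-}$, and Lemma \ref{lem:buffer} (i) gives $L_t=L_{t-}$ for all $t\ge0$. \qed

\subsection{Proof of Proposition \ref{prop:triage}}

Since $L_{t_*-}<1$, we have $\pr(\tau>0)>0$. By Girsanov's theorem, the law of $R_t$ on $\{\tau>t\}$ then has full support in $(\beta_t,\infty)$ for $t>0$. So a.s.\ bounds on $U_t$ transfer to the continuous function $u(t,\cdot)$.

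(i) Let $J'\subset(\beta_{t_*-},\beta_{t_*})$ be a compact neighbourhood of $J$. If $t<t_*\wedge\tau$ and $R_t\in J'$, then $\pr(\tau\ne t_*|\F_t)\le C(t_*-t)$. By Theorem \ref{thm:det} (i), $|u(t,z)-p_{t_*}|\le C(t_*-t)$ on $J'$. The interior gradient estimate for \eqref{eq:hjb} on cylinders of radius $\sqrt{t_*-t}$ gives $|v(t,z)|\le C\sqrt{t_*-t}$ on $J$. This is less than $w$ for $t$ close to $t_*$.

(ii) A bank just above $\beta_{t_*}$ at time $t_*$ defaults soon afterwards with probability close to one. So $\liminf_{z\downarrow\beta_{t_*}}u(t_*,z)\ge p_{t_*+}$. Since $H\le0$, Equation \eqref{eq:bsde} shows that $U$ is a submartingale under the measure that removes the drift of $R$. Under that measure, a bank at or above $z_1=\alpha+2\sigma\sqrt T$ defaults before $T$ with probability less than $1/2$. So $u(t_*,z_1)\le p_{t_*+}/2$. As $p_{t_*+}\ge\Psi_{t_*}>2wz_1$, there is $z>\beta_{t_*}$ with $v(t_*,z)>w$. By continuity, $v>w$ near $(t_*,z)$.

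For the example we use the moment argument of \cite{HLS}. Choose $t\in(0,T/2]$ with $\bar gt<\alpha/8$. Then choose $x_0<\alpha/8$ so small that $x_0+\bar gr+\sigma W_r$ hits zero by time $t$ with probability at least $1/2$. Thus $L_t\ge1/2$. Since $B_0(z)=z$ for $z<x_0$, we have $L_0=0$. If $L$ were continuous on $[0,t]$, then
\[
0\le\ev X_{t\wedge\tau}\le x_0+\bar gt-\alpha\bigl(L_t-L_t^2/2\bigr)<0 .
\]
So $L$ jumps at some $t_*\in(0,T/2]$, where $\Psi_{t_*}\ge T/2$. \qed

\appendix
\section{Technical Results for Sections \ref{sec:det} and \ref{sec:shape}}

Consider a control system with $\sigma_0=0$, and let $\beta$ and $A$ be as in Section \ref{sec:shape}. Set
\[
Q(t,z)=\frac{(z-\beta_t)^+}\alpha-A(t,z),\qquad Q(t-,z)=\frac{(z-\beta_{t-})^+}\alpha-\pr(\tau\ge t,\ R_t\le z).
\]

\begin{lemma}[Evolution of the buffer]\label{lem:Q}
For a.e.\ $z$ we have $Q(t,z)=Q(t-,z)\one_{z>\beta_t}\ge Q(t-,z)$. As a distribution in $z$, the function $t\mapsto Q(t,\cdot)$ is the sum of its jumps and an absolutely continuous part with derivative
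\begin{equation}\label{eq:Q}
\frac{\sigma^2}2\partial_z^2Q-\frac{\sigma^2}{2\alpha}\delta_{\beta_t}+\ev[\gamma_t\one_{\tau>t}\,\delta_{R_t}].
\end{equation}
\end{lemma}

\begin{proof}
The function $\alpha Q(t,\cdot)$ equals $B_t$ above $\beta_t$ and zero below. The same holds for $\alpha Q(t-,\cdot)$ with $\beta_{t-}$ in place of $\beta_t$. By Lemma \ref{lem:buffer} (i), $B_t\le0$ between these two levels. This proves the first claim.

For $\varphi\in C_c^\infty(\R)$ and $\bar\varphi(y)=\int_y^\infty\varphi(z)\d z$, we have
\[
\int\varphi(z)Q(t,z)\d z=\frac1\alpha\int_{\beta_t}^\infty\bar\varphi(y)\d y+\ev[\bar\varphi(R_\tau)\one_{\tau\le t}]-\ev\bar\varphi(R_{t\wedge\tau}).
\]
If $L$ is continuous at $\tau$, then $R_\tau=\beta_\tau$. So the continuous parts of the first two terms cancel. By It\^o's formula, the third term has derivative $\ev[(\gamma_t\varphi+\frac{\sigma^2}2\varphi')(R_t)\one_{\tau>t}]$. Finally, $\int\varphi''Q\d z=\varphi(\beta_t)/\alpha+\ev[\varphi'(R_t)\one_{\tau>t}]$.
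\end{proof}

\begin{lemma}[Stability under a shift]\label{lem:stability}
Let $\delta\in(0,1]$, and let $(\hat\tau,\hat L)$ be the minimal solution for the free process $R+\alpha\delta$. Then $\hat\tau\ge\tau$ and $\int_0^T(L_t-\hat L_t)\d t\le C_0\delta$, where $C_0$ depends only on $\alpha,\sigma,\bar g,T$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:minimal} gives $\hat\tau\ge\tau$. Define $\hat Q$ like $Q$, from $R$, $\hat\tau$, and $\hat\beta=\alpha(\hat L-\delta)$. By translation, it obeys Lemma \ref{lem:Q}. With $\mu_t=\pr(R_t\in\cdot\,,\ \tau\le t<\hat\tau)$, put
\[
\Delta(t,z)=\hat Q(t,z)-Q(t,z)=\alpha^{-1}(z\wedge\beta_t-\hat\beta_t)^+-\mu_t((-\infty,z]).
\]
This function is bounded and vanishes for $z\le\hat\beta_t$. For $t>0$ it is continuous in $z$, since $R_t$ has a density. Also $0\le\Delta(0-,\cdot)\le\delta$. The jumps of $\Delta^+$ in time are nonpositive: below $\hat\beta_t$ its new value is zero, and above $\hat\beta_t$ the function $\hat Q$ does not change while $Q$ does not decrease.

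Let $\kappa=4\bar g/\sigma^2$. Let $j$ be smooth and convex, with $j(x)=x$ for $x\ge0$ and $j'=0$ on $(-\infty,-\eta]$. Mollify $\Delta$ in $z$, apply the chain rule in $t$ to $\int e^{-\kappa z}j(\Delta)\d z$, and use $j'(\Delta)\partial_z^2\Delta\le\partial_z^2j(\Delta)$. Then remove the mollification and let $\eta\downarrow0$. The measure terms converge by the continuity of $\Delta(t,\cdot)$, and $j'(\Delta(t,\hat\beta_t))=j'(0)=1$. The jump terms converge by dominated convergence, as each is bounded by a constant times the jump of $L+\hat L$. With $\mathcal I_t=\int e^{-\kappa z}\Delta^+(t,z)\d z$ and $\Xi_t=e^{-\kappa\hat\beta_t}-e^{-\kappa\beta_t}$, we obtain
\[
\mathcal I_t\le C\delta+\int_0^t\biggl(\frac{\sigma^2\kappa^2}2\mathcal I_r-\frac{\sigma^2}{2\alpha}\Xi_r+\bar g\int_{\{\Delta(r,\cdot)\ge0\}}e^{-\kappa z}\,\mu_r(\mathrm dz)\biggr)\d r .
\]
The measure $\mu_r$ has no atoms, lives on $(\hat\beta_r,\infty)$, and has mass $L_r-\hat L_r\le(\beta_r-\hat\beta_r)/\alpha$. On that half-line, $\Delta(r,z)\ge0$ implies $z\ge\hat\beta_r+\alpha\mu_r((-\infty,z])$. The last term is therefore at most
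\[
\bar g\int_0^{L_r-\hat L_r}e^{-\kappa(\hat\beta_r+\alpha y)}\d y\le\frac{\bar g}{\kappa\alpha}\Xi_r=\frac{\sigma^2}{4\alpha}\Xi_r .
\]
Gr\"onwall's inequality gives first $\mathcal I\le C\delta$ and then $\int_0^T\Xi_r\d r\le C\delta$. Since $\Xi\ge\kappa\alpha e^{-\kappa\alpha}(L-\hat L)$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ALL} Y.~Achdou, M.~Lauri\`ere, P.-L.~Lions. Optimal control of conditioned processes with feedback controls. arXiv:1912.08738.
\bibitem{AV} G.~Alessandrini, S.~Vessella. Remark on the strong unique continuation property for parabolic operators. \emph{Proc.\ Amer.\ Math.\ Soc.} 132 (2004).
\bibitem{CJS} P.~Cardaliaguet, J.~Jackson, P.~E.~Souganidis. Mean field control with absorption. arXiv:2509.07877.
\bibitem{CD} R.~Carmona, F.~Delarue. Forward--backward stochastic differential equations and controlled McKean--Vlasov dynamics. \emph{Ann.\ Probab.} 43 (2015).
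\bibitem{CTZ} R.~Carmona, L.~Tangpi, K.~Zhang. Conditional McKean--Vlasov control. arXiv:2510.06543.
\bibitem{Cla} F.~H.~Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.
\bibitem{CW} A.~M.~G.~Cox, J.~Wang. Root's barrier: construction, optimality and applications to variance options. \emph{Ann.\ Appl.\ Probab.} 23 (2013).
\bibitem{CRR} C.~Cuchiero, C.~Reisinger, S.~Rigger. Optimal bailout strategies resulting from the drift controlled supercooled Stefan problem. arXiv:2111.01783.
\bibitem{CRS} C.~Cuchiero, S.~Rigger, S.~Svaluto-Ferro. Propagation of minimality in the supercooled Stefan problem. \emph{Ann.\ Appl.\ Probab.} 33 (2023).
\bibitem{DV} M.~H.~A.~Davis, P.~Varaiya. Dynamic programming conditions for partially observable stochastic systems. \emph{SIAM J.\ Control} 11 (1973).
\bibitem{DIRT} F.~Delarue, J.~Inglis, S.~Rubenthaler, E.~Tanr\'e. Particle systems with a singular mean-field self-excitation. Application to neuronal networks. \emph{Stochastic Process.\ Appl.} 125 (2015).
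\bibitem{DNS} F.~Delarue, S.~Nadtochiy, M.~Shkolnikov. Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness. \emph{Probab.\ Math.\ Phys.} 3 (2022).
\bibitem{DM} C.~Dellacherie, P.-A.~Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.
\bibitem{FG} D.~G.~de Figueiredo, J.-P.~Gossez. Strict monotonicity of eigenvalues and unique continuation. \emph{Comm.\ Partial Differential Equations} 17 (1992).
\bibitem{HJ1} B.~Hambly, P.~Jettkant. Control of McKean--Vlasov SDEs with contagion through killing at a state-dependent intensity. arXiv:2310.15854.
\bibitem{HJ2} B.~Hambly, P.~Jettkant. Optimal control of the nonlinear stochastic Fokker--Planck equation. arXiv:2406.16512.
\bibitem{HLS} B.~Hambly, S.~Ledger, A.~S{\o}jmark. A McKean--Vlasov equation with positive feedback and blow-ups. \emph{Ann.\ Appl.\ Probab.} 29 (2019).
\bibitem{LS1} S.~Ledger, A.~S{\o}jmark. At the mercy of the common noise: blow-ups in a conditional McKean--Vlasov problem. \emph{Electron.\ J.\ Probab.} 26 (2021).
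\bibitem{LS2} S.~Ledger, A.~S{\o}jmark. The supercooled Stefan problem with transport noise: weak solutions and blow-up. arXiv:2409.20421.
\bibitem{Lie} G.~M.~Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.
\bibitem{Mun} S.~Munoz. Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem. arXiv:2506.18741.
\bibitem{NS} S.~Nadtochiy, M.~Shkolnikov. Particle systems with singular interaction through hitting times: application in systemic risk modeling. \emph{Ann.\ Appl.\ Probab.} 29 (2019).
\bibitem{TT} W.~Tang, L.-C.~Tsai. Optimal surviving strategy for drifted Brownian motions with absorption. \emph{Ann.\ Probab.} 46 (2018).
\bibitem{ZW} A.~Zhang, Y.~Wang. Controlled McKean--Vlasov contagion with state-dependent killing. arXiv:2605.24833.
\end{thebibliography}

\end{document}
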